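# Scattering and transport statistics of the critical power-law banded random matrix model: Rigorous results at all system sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical Power-law Banded Random Matrix (PBRM) model with $2M$ single-channel leads on adjacent sites. All estimates are uniform in the sample length $L$. For small bandwidth $b$ we obtain the limiting law of $T/b^2$, where $T$ is the conductance, and the exact leading terms of its mean, its variance, and the shot noise power. These determine a parameter that was previously fitted. For every $b$ and $M$, the scattering matrix has a density with respect to the Circular Orthogonal Ensemble (COE) that is bounded above and away from zero. This proves the tail law $\rho(\ln T)\propto T^{M^2/2}$. As $b,L\to\infty$, with no relation between them, the scattering matrix converges to the COE at a power rate. The last result rests on a dimension-independent matrix Cauchy law for the deformed Gaussian Orthogonal Ensemble (GOE).

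## I. INTRODUCTION

The PBRM model [1] provides a line of Anderson critical points, labelled by the bandwidth $b$. Its transport properties with a few adjacent leads were studied numerically by Méndez-Bermúdez, Gopar, and Varga [2]. They found a typical conductance of order $b^2$ at small $b$, a tail $\rho(\ln T)\propto T^{M^2/2}$, and COE statistics at large $b$, all insensitive to $L$. They fitted the crossover of the mean conductance, its variance, and the shot noise power by

$$X(b)=\frac{X_{\rm COE}}{1+(\delta b)^{-2}}, \tag{1}$$

with a free parameter $\delta$. These simulations were later extended to all three Wigner–Dyson classes [3], where the lack of an analytical derivation was pointed out.

The closest analytical results cover other regimes. Circular-ensemble scattering is exact for Lorentzian Hamiltonians [4]. The equivalent matrix Cauchy law has been derived for unitary-invariant ensembles [5] and studied for the GOE [6], and its scalar version holds very generally [7]. Eigenvalue universality is known for the deformed GOE under regularity assumptions on scales polynomial in the dimension [8]. For complex power-law band matrices, local laws and eigenvalue universality were proved recently when $b\ge L^{\varepsilon}$ [9]. This condition excludes the critical scaling limit, in which $L\to\infty$ first.

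Here we derive both ends of the crossover, and the tail law throughout it, uniformly in $L$. The rest of this section defines the models and recalls the random matrix theory (RMT) results that we use. Section II treats the PBRM model at small, arbitrary, and large bandwidth. Section III proves the result on the deformed GOE needed at large bandwidth. Section IV contains the conclusions.

### A. The PBRM and the deformed GOE models

The critical PBRM Hamiltonian is a real symmetric $L\times L$ matrix with independent centred Gaussian entries,

$$\langle H_{jk}^2\rangle=(1+\delta_{jk})s_{jk},\qquad s_{jk}=\frac{1}{2(1+d_{jk}^2/b^2)}. \tag{2}$$

Here $d_{jk}=|j-k|$ on the line and $d_{jk}=(L/\pi)\sin(\pi|j-k|/L)$ on the ring. Our results hold for both.

As in Ref. [2], the leads are attached to $A=\{1,\dots,n\}$, with $n=2M$, and the energy is zero. If $\gamma$ is the squared coupling strength, then

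$$S=\begin{pmatrix}r&t'\\ t&r'\end{pmatrix}=\frac{F+i\gamma}{F-i\gamma},\qquad F^{-1}=K=(H^{-1})_{AA}. \tag{3}$$

Let $T_1\ge\dots\ge T_M$ be the eigenvalues of $tt^\dagger$. The conductance is $T=\sum_k T_k$ and the shot noise power is $P=\langle\sum_k T_k(1-T_k)\rangle$. The densities of $T$ and $\ln T$ are $w(T)$ and $\rho(\ln T)=Tw(T)$.

The deformed GOE is $V+X$, where $V$ is a fixed real symmetric $N\times N$ matrix and $X$ is a GOE matrix with $\langle X_{jk}^2\rangle=1+\delta_{jk}$. For a real $N\times n$ coupling matrix $W$ of rank $n$, we set

$$K=W^T(V+X)^{-1}W,\qquad \Psi(z)=z-\operatorname{Tr}(V-z)^{-1}. \tag{4}$$

Positive constants $c,C$ may depend on $n$, but never on $L$ or $N$. The symbol $\asymp$ denotes equality up to such constants.

### B. RMT results for the circular and Cauchy ensembles

For a complex symmetric $n\times n$ matrix $Z$ with $Y=\operatorname{Im}Z>0$, the matrix Cauchy density on real symmetric matrices is

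$$p_Z(K)=c_n\left[\frac{\det Y}{|\det(K-Z)|^2}\right]^{(n+1)/2}. \tag{5}$$

It is the law of $\operatorname{Re}Z+Y^{1/2}\mathcal CY^{1/2}$, where $\mathcal C$ has law $p_i$. We use the following facts [4,10].

- If $K$ has law $p_Z$, then $-K^{-1}$ has law $p_{-Z^{-1}}$.
- A principal block of $K$ is Cauchy, with the corresponding block of $Z$ as parameter.
- The matrix $(\mathcal C+i)/(\mathcal C-i)$ is COE distributed.

For the COE, $w_{\rm COE}(T)\propto T^{M^2/2-1}$ on $0<T<1$, and [2,11]

$$\begin{gathered}\langle T\rangle_{\rm COE}=\frac{M^2}{2M+1},\qquad \operatorname{var}(T)_{\rm COE}=\frac{M(M+1)^2}{(2M+1)^2(2M+3)},\\ P_{\rm COE}=\frac{M(M+1)^2}{2(2M+1)(2M+3)}.\end{gathered} \tag{6}$$

## II. PBRM MODEL

We first bound the influence of distant sites. For $B\supseteq A$, let $H'=H_{B^cB^c}$ and $\xi=H_{B^cB}$. Schur's formula gives

$$K=[(H_{BB}-\Sigma_B)^{-1}]_{AA},\qquad \Sigma_B=\xi^TH'^{-1}\xi . \tag{7}$$

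Let $D$ be diagonal on $B^c$, with $D_j\propto d_{1j}^{-2/3}$ and $\sum D_j^2=1$. Put $\|x\|_D^2=x^TD^{-1}x$. Then $H'=H''+gD$, with $g$ standard normal and independent of $H''$.

As a function of $g$, the quantity $x^TH'^{-1}x$ is a sum of simple real poles with positive residues of total $\|x\|_D^2$. By Boole's identity [12], its modulus exceeds $u$ on a set of length $2\|x\|_D^2/u$. Rescaling and polarization give

$$\Pr\left(|x^TH'^{-1}x'|>u\right)\le C\|x\|_D\|x'\|_D/u . \tag{8}$$

Since $\sum_jd_{1j}^{-4/3}\le C$, averaging over $\xi$ yields

$$\Pr(\|\Sigma_B\|>u)\le Cb^2/u , \tag{9}$$

where $C$ depends only on the diameter of $B$.

### A. Conductance moments and shot noise at small bandwidth

Write $h_j=H_{jj}$, $r_a=(h_a^2+\gamma^2)^{1/2}$, and $g_{ac}=H_{ac}/\sqrt{s_{ac}}$. With further independent standard normal variables $g_a$, define

$$\Theta=2\gamma^2\sum_{a\le M<c\le n}\frac{g_{ac}^2}{d_{ac}^2r_a^2r_c^2},\qquad \Gamma_j=\frac\gamma2\sum_{a\le M}\frac{g_a^2}{d_{ja}^2r_a^2}. \tag{10}$$

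Let $\Gamma_j'$ be the same sum over $M<a\le n$.

**Theorem 1.** *Let $\Phi(T_1,\dots,T_M)$ be continuous, with $\Phi=k_\Phi T+O(T^2)$. As $b\to0$, we have $T/b^2-\Theta\to0$ in probability, and*

$$\frac{\langle\Phi\rangle}{b^2}=k_\Phi\langle\Theta\rangle+\sum_{j\notin A}\int\frac{dx}{\sqrt{2\pi}}\left\langle\Phi\Big(\frac{4\Gamma_j\Gamma_j'}{x^2+(\Gamma_j+\Gamma_j')^2},0,\dots,0\Big)\right\rangle+o(1). \tag{11}$$

*Both statements are uniform in $L$ and in $\gamma$ on compact subsets of $(0,\infty)$.*

Direct hopping therefore fixes the typical conductance, while rare Breit–Wigner resonances contribute to averages at the same order. Integration over $x$ gives, up to $o(b^2)$,

$$\langle T\rangle=(\langle\Theta\rangle+I_1)b^2,\qquad \operatorname{var}(T)=I_2b^2,\qquad P=(\langle\Theta\rangle+I_1-I_2)b^2, \tag{12}$$

where

$$I_1=\sqrt{8\pi}\sum_{j\notin A}\Big\langle\frac{\Gamma_j\Gamma_j'}{\Gamma_j+\Gamma_j'}\Big\rangle,\qquad I_2=2\sqrt{8\pi}\sum_{j\notin A}\Big\langle\frac{(\Gamma_j\Gamma_j')^2}{(\Gamma_j+\Gamma_j')^3}\Big\rangle .$$

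In particular, $\langle T\rangle=P+\operatorname{var}(T)+o(b^2)$ for every $M$.

For each observable, Eq. (12) gives the only $\delta$ for which Eq. (1) is correct as $b\to0$. Consider $\langle T\rangle=\langle|S_{12}|^2\rangle$ at $M=1$. Perfect coupling, $\langle S\rangle\to0$, requires $2\gamma^2\langle r_1^{-2}\rangle=1$, so $\gamma\approx0.612$. Since $g_a^{-2}$ is stable with index $1/2$, we obtain for $L\to\infty$

$$\frac{\delta^2}{3}=\frac1{2\gamma^2}+\nu\sqrt{2\pi}\,\gamma\sum_{j\ge1}\left\langle\frac1{[jr_1+(j+1)r_2]^2}\right\rangle, \tag{13}$$

with $\nu=1$ on the line and $\nu=2$ on the ring.

By convexity, the sum lies between $(\pi^2/8-1)/(1+\gamma^2)$ and $(\pi^2/8-1)/(2\gamma^2)$. Hence $2.18<\delta<2.34$ on the line and $2.35<\delta<2.63$ on the ring. The values fitted in Ref. [2] are $2.2$ and $2.5$.

*Proof.* We count resonances in the spirit of Ref. [13], and control the remainder by Eq. (8). Put $\Sigma=\Sigma_A$. Expanding Eq. (3) gives, for $a\le M<c$,

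$$S_{ca}=\frac{-2i\gamma H_{ca}}{(h_a-i\gamma)(h_c-i\gamma)}+O\Big(\|\Sigma\|+\sum_{a'<c'\le n}H_{a'c'}^2\Big).$$

With Eq. (9), this proves the first assertion.

Equation (9) also gives $\langle\|\Sigma\|^2;\|\Sigma\|\le2\vartheta\rangle\le Cb^2\vartheta$. Introduce a continuous cutoff between $\|\Sigma\|=\vartheta$ and $2\vartheta$. The inner region contributes $b^2[k_\Phi\langle\Theta\rangle+O(\sqrt\vartheta)+o(1)]$ to $\langle\Phi\rangle$.

For the outer region, write the rows of $\xi$ as $bv_j^T$. We claim that

$$b^{-2}\langle\varphi(\Sigma)\rangle=\sum_{j\notin A}\int\frac{d\lambda}{\sqrt{2\pi}}\left\langle\varphi(v_jv_j^T/\lambda)\right\rangle+o(1) \tag{14}$$

for bounded, uniformly continuous $\varphi$ vanishing on $\|\Sigma\|\le\vartheta$.

Let $\Sigma^R$ be obtained by keeping only the rows of $\xi$ in $J=\{j\notin A:d_{1j}\le R\}$. Equation (8) gives

$$\Pr(\|\Sigma-\Sigma^R\|>u)\le Cb^2R^{-1/6}/u.$$

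The terms $j\notin J$ in Eq. (14) sum to $O(1/R)$. In view of Eq. (9), it is enough to treat $\Sigma^R$ at fixed $R$.

We have $\Sigma^R=b^2v^T(h_J+E)^{-1}v$, where $h_J=\operatorname{diag}(h_j)_{j\in J}$ and $v$ has rows $v_j^T$, $j\in J$. The matrix $E$ is independent of $h_J$ and $v$. It tends to zero in probability by Eq. (9) for $B=A\cup J$.

Condition on $E$, $v$, and all differences $h_j-h_k$. The mean of the $h_j$ remains Gaussian, so $\|\Sigma^R\|>\vartheta$ has conditional probability at most $C_Rb^2\|v\|^2/\vartheta$. At a cost $C_{R,\vartheta}\,\varepsilon b^2+o(b^2)$, we may therefore assume that $\|E\|\le\varepsilon^2$ and that at most one site has $|h_j|\le\varepsilon$.

If there is no such site, then $\|(h_J+E)^{-1}\|\le2/\varepsilon$ and the contribution is $o(b^2)$. If $j$ is that site, Schur's formula gives

$$\Sigma^R=\frac{b^2\tilde v\tilde v^T}{h_j-h_*}+O(b^2\|v\|^2/\varepsilon).$$

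Here $\tilde v=v_j+O(\varepsilon\|v\|)$ and $h_*=O(\varepsilon^2)$ do not depend on $h_j$. Substitute $h_j=h_*+b^2\lambda$, let $b\to0$, and then let $\varepsilon\to0$. Dominated convergence gives Eq. (14).

The off-diagonal part of $H_{AA}$ is independent of $\Sigma$ and tends to zero, so it can be dropped in the outer region. Also, $(v_j)_a$ tends in law to $g_a/(\sqrt2d_{ja})$. For $F=h_A-v_jv_j^T/\lambda$, rank-one inversion shows that $t$ has rank one. Its transmission eigenvalue is the one in Eq. (11), with $x=\lambda-\operatorname{Re}v_j^T(h_A-i\gamma)^{-1}v_j$. Removing the cutoff from this term costs $O(\vartheta)$, and we finally let $\vartheta\to0$. ∎

### B. Conductance distribution at arbitrary bandwidth

**Theorem 2.** *Fix $b,\gamma>0$ and $M$. For every $L\ge4M$, the law of $S$ has a continuous density $\varrho$ with respect to the COE. It satisfies $c\le\varrho\le C$, with constants depending only on $b,\gamma,M$. Consequently,*

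$$c\le\frac{w(T)}{w_{\rm COE}(T)}\le C\quad(0<T<M),\qquad c\le\lim_{T\to0}\frac{\rho(\ln T)}{T^{M^2/2}}\le C. \tag{15}$$

The heuristic argument for the tail in Ref. [2] requires that $2M$ be not much larger than $b$. Theorem 2 removes this restriction and controls the whole distribution.

*Proof.* Changing $\gamma$ acts on $S$ by a diffeomorphism of a compact manifold, so we take $\gamma=1$.

*Continuity.* The matrix $U=(H+i)/(H-i)$ has a continuous density with respect to the COE of size $L$. Indeed, the ratio of a Gaussian density to $p_i$ vanishes at infinity. Moreover,

$$S=U_{AA}-U_{AA^c}(1+U_{A^cA^c})^{-1}U_{A^cA}.$$

This map sends the COE of size $L$ to that of size $n$. For unitary $u$, it turns $U\mapsto(u\oplus1)U(u\oplus1)^T$ into $S\mapsto uSu^T$. Thus $\varrho$, being a conditional average of the density of $U$, inherits its uniform continuity.

In the polar decomposition of the COE, the angular matrices are independent of the $T_k$ [11]. Hence $w/w_{\rm COE}=\langle\varrho\,|\,T\rangle_{\rm COE}$ has a limit as $T\to0$. It remains to bound $\varrho$ uniformly in $L$.

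*Lower bound.* Let $B$ be the first $2n$ sites. By Eq. (9), $\|\Sigma_B\|\le C$ with probability at least $1/2$. The density of

$$H_{BB}-\Sigma_B=\begin{pmatrix}E&Q\\Q^T&E'\end{pmatrix}$$

is therefore bounded below on bounded sets, uniformly in $L$.

Change variables from $E'$ to $F=E-QE'^{-1}Q^T$. The Jacobian is $|\det Q/\det(E-F)|^{n+1}$. Restrict the remaining integral to $\|Q-1\|\le1/2$ and $\|E+\operatorname{sgn}F\|\le1/2$. There $\|E'\|\le9/2$ and $|\det(E-F)|\le C\det(1+F^2)^{1/2}$. So $F$ has density at least $c\,p_i(F)$.

*Upper bound.* Fix an integer $k>8n(n+1)$, and let $B$ be the first $2k+n$ sites. Shorter samples are covered by continuity.

The density of $H_{BB}$ is at most $C$ times the Cauchy density of that size. By Section I B, the density of $K$ is at most $C\langle p_Z(K)\rangle$, where $Z=-[(\Sigma_B+i)^{-1}]_{AA}$. Let $\mu$ be the least eigenvalue of $\operatorname{Im}Z=[(1+\Sigma_B^2)^{-1}]_{AA}$. Since $\|Z\|\le1$, we have $\|(K-i)(K-Z)^{-1}\|\le3/\mu$, and so $p_Z\le(3/\mu)^{n(n+1)}p_i$. It is enough to prove

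$$\Pr(\mu<u^{-8})\le Cu^{-k},\qquad u\ge1. \tag{16}$$

Now take $D_j=d_{1j}^{-5/4}$. For a resolvent $G$ in the upper half-plane, the integral of $\det\operatorname{Im}G_{JJ}$ over the diagonal Hamiltonian entries in $J$ is at most $\pi^{|J|}$ [14]. Summing over $|J|=l$ gives the Minami bound

$$\Pr\left(D^{-1/2}H'D^{-1/2}\text{ has at least }l\text{ eigenvalues in }[-x,x]\right)\le\frac{(Cx\sum_jD_j)^l}{l!}.$$

Set $x=l/u$ and sum over $l\ge k$. Except with probability $Cu^{-k}$, the matrix $D^{1/2}H'^{-1}D^{1/2}$ is the sum of a matrix of rank less than $k$ and a matrix $\mathcal G$ with Hilbert–Schmidt norm at most $2u$.

The entries of $\zeta=D^{-1/2}\xi$ have square-summable variances $O(d_{1j}^{-3/4})$. The Gaussian quadratic forms in $\zeta^T\mathcal G\zeta$ thus have $k$th absolute moments at most $Cu^k$. Except with probability $Cu^{-k}$, the spectral projection $\Pi$ of $\Sigma_B$ onto $[-u^2,u^2]$ therefore has rank greater than $k+n$. Also, $\mu<u^{-8}$ forces $\lambda_{\min}(\Pi_{AA})\le2u^{-4}$.

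To bound the probability that both occur, replace each variance $s_{ja}$ in $\xi$ by $s_j^*=\max_{a\in B}s_{ja}$. This makes the law of $\Sigma_B$ orthogonally invariant. The $A$ block of a uniform projection of rank $k+n$ has the Jacobi density, proportional to

$$\det(\Pi_{AA})^{(k-1)/2}\det(1-\Pi_{AA})^{(k-n-1)/2}.$$

Increasing the rank only increases $\Pi_{AA}$. The event therefore has probability at most $Cu^{-2k}$ under the modified law.

The original law has relative density with second moment

$$\prod_{j,a}\left[1-(1-s_{ja}/s_j^*)^2\right]^{-1/2}.$$

This is bounded, because $s_{ja}/s_j^*\ge c$ and $1-s_{ja}/s_j^*=O(1/d_{1j})$. The Cauchy–Schwarz inequality proves Eq. (16). ∎

### C. Scattering matrix distribution at large bandwidth

Let $\sigma$ be the unique positive solution of $\sigma_j\sum_ks_{jk}\sigma_k=1$ [15], and put $\gamma_*=1/\sigma_1$. On the ring, $\gamma_*^2=\sum_ks_{1k}$, which is asymptotic to $\pi b/2$ for $1\ll b\ll L$.

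**Theorem 3.** *Take $\gamma=\gamma_*$. There is $c=c(M)>0$ such that, for every Lipschitz function $f$,*

$$|\langle f(S)\rangle-\langle f(S)\rangle_{\rm COE}|\le C_f\,[\min(b,L)]^{-c}. \tag{17}$$

In particular, the values in Eq. (6) are approached at this rate, however long the sample is.

*Proof.* We split off a GOE component and verify the hypotheses of Theorem 4 below. We may assume that $\ell=\min(b,L)$ is large.

*Splitting the Hamiltonian.* We have $s_{jk}\asymp(1+d_{jk}/\ell)^{-2}$. The equation for $\sigma$ shows that $\sigma_j\asymp\sigma_k$ when $d_{jk}\le\ell$. It then gives $\sigma_j\le C\ell^{-1/2}$, and in turn $\sigma_j\ge c\ell^{-1/2}$. Also, $\sigma_a/\sigma_1=1+O(1/b)$ on $A$.

The profile $\hat s_{jk}=\sigma_js_{jk}\sigma_k$ of $\hat H=\sigma^{1/2}H\sigma^{1/2}$ is stochastic. It is also positive semidefinite, since $d$ is a Euclidean distance and $(1+x^2)^{-1}$ is a mixture of Gaussians. Put

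$$x_j=1+d_{1j}/\ell,\qquad D_j=c_0\hat s_{1j}/\sqrt{\hat s_{11}},\qquad q_{jk}=\hat s_{jk}-D_jD_k .$$

Since $1+d_{jk}/\ell\le x_jx_k$, a small constant $c_0$ ensures $q_{jk}\ge\hat s_{jk}/2$. The Cauchy–Schwarz inequality for $\hat s$ gives $0\le q\le1$ as a matrix.

Thus $\hat H=H_0+D^{1/2}XD^{1/2}$ in law, where $H_0$ has profile $q$ and $X$ is an independent GOE matrix. Define

$$y=\sum_jD_j\asymp\sqrt\ell,\qquad \eta_j=yD_j=1-\sum_kq_{jk}\asymp x_j^{-2},\qquad G=(H_0-i\eta)^{-1}.$$

We will show that $G_{AA}$ is close to $i$. Write $G_{jj}=i(1+u_j)$ and $\beta_j=(1+u_j)^{-1}$. The Ward identity $\sum_k\eta_k|G_{jk}|^2=\operatorname{Im}G_{jj}$ gives $\operatorname{Re}\beta_j\ge\eta_j$.

*An a priori bound.* Divide the sample into blocks $B$ of $\asymp\ell$ consecutive sites. On each block,

$$G_{BB}=(E+X'-i\eta_B-iY)^{-1},$$

where $\eta_B=\min_B\eta_j$, $Y\ge0$, and $X'$ is an independent GOE component of variance $c/\ell$. This matrix is the average of $(E+\zeta Y+X'-i\eta_B)^{-1}$ over a scalar Cauchy variable $\zeta$.

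By Theorem 1 of Ref. [16], any fixed real symmetric matrix plus $X'$ has on average at most $C\ell|I|$ eigenvalues in an interval $I$. So the mean trace norm of $G_{BB}$ is at most $C\ell\ln(2/\eta_B)$. For $\rho\ge1$, it follows that

$$\mathcal A_\rho:=\frac1{\rho\ell}\sum_j\frac{|u_j|}{(1+x_j/\rho)^2}\quad\text{satisfies}\quad\langle\mathcal A_\rho\rangle\le C\ln(2\rho). \tag{18}$$

*The self-consistent equation.* Let $G^{(j)}$ be the resolvent with site $j$ removed. Schur's formula reads

$$\beta_j=1+(qu)_j+\varepsilon_j,\qquad\text{or equivalently}\qquad\beta_ju_j+(qu)_j=-\varepsilon_j. \tag{19}$$

The error has three parts, which we bound using $q_{jk}\le Cx_j^2\eta_k/\ell$ and the Ward identity.

1. The diagonal entry of $H_0$ has variance $O(1/\ell)$.
2. Replacing $G^{(j)}$ by $G$ costs $\sum_kq_{jk}|G_{jk}|^2/|G_{jj}|\le Cx_j^2/\ell$.
3. The centred quadratic form in row $j$ has conditional variance $2\sum_{k,l}q_{jk}q_{jl}|G^{(j)}_{kl}|^2\le Cx_j^4(1+\mathcal A_1)/\ell$.

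Normalized Gaussian quadratic forms have exponential tails. Set $\Lambda=\ell^{1/100}$ and $R=\Lambda^{10}$. Except with probability $C\Lambda^{-1}\ln\ell$, we therefore have $\mathcal A_1,\mathcal A_R\le\Lambda$, and $|\varepsilon_j|\le\ell^{-1/4}$ whenever $x_j\le2R$. We work on this event.

*Stability.* For $2\le\rho\le R$, let $\chi_j=\min\{1,(2-x_j/\rho)_+\}$. Multiply the second form of Eq. (19) by $\chi_j^2\bar u_j$, sum over $j$, and use

$$\operatorname{Re}\sum_j\chi_j^2\bar u_j(qu)_j=(\chi u)^\dagger q(\chi u)+\frac12\sum_{j,k}q_{jk}(\chi_j-\chi_k)^2\operatorname{Re}\bar u_ju_k .$$

The first term is at least $\|q\chi u\|^2$. The second has modulus at most $C\ell\mathcal A_\rho^2$, because

$$q_{jk}(\chi_j-\chi_k)^2\le\frac{C}{\ell\rho^2(1+x_j/\rho)^2(1+x_k/\rho)^2}.$$

Finally, $|(q(1-\chi)u)_j|\le C\mathcal A_\rho/\rho$ for $x_j\le\rho/2$. Hence

$$\sum_{x_j\le\rho/2}\left[|u_j|^2\operatorname{Re}\beta_j+|(qu)_j|^2\right]\le C\ell\,(\mathcal A_\rho^2+\Lambda^{-2}). \tag{20}$$

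First take $\rho=R$. All but $C_1\ell\Lambda^2$ of the sites with $x_k\le R/2$ have $|\beta_k-1|\le1/2$, and thus $\operatorname{Re}(1+u_k)\ge2/3$. Every site has $\operatorname{Re}(1+u_k)\ge0$.

Let $x_j\le R/4$. If $L\ge2C_1\ell\Lambda^2$, keep in Eq. (19) only the $2C_1\ell\Lambda^2$ sites nearest to $j$. This gives $\operatorname{Re}\beta_j\ge c\Lambda^{-2}$. If $L$ is smaller, then $\operatorname{Re}\beta_j\ge\eta_j\ge c\Lambda^{-4}$. In both cases,

$$\sum_{x_j\le R/4}|u_j|^2\le C\ell\Lambda^6.$$

Next take $\rho=\Lambda^8$. The Cauchy–Schwarz inequality gives

$$\mathcal A_\rho\le C\Lambda^3\rho^{-1/2}+C(\rho/R)\mathcal A_R\le C/\Lambda.$$

Equation (20) now yields $\sum_{x_j\le\rho/2}\eta_j|u_j|^2\le C\ell\Lambda^{-2}$. Therefore $\mathcal A_1\le C/\Lambda$, and Eq. (19) gives $u_a=O(1/\Lambda)$ on $A$.

For distinct $a,c\in A$, the identity $G_{ac}=-G_{aa}\sum_k(H_0)_{ak}G^{(a)}_{kc}$ and the Ward identity give $\langle|G_{ac}|^2\rangle\le C/\ell$. Thus $G_{AA}=i+O(1/\Lambda)$, except with probability $C\Lambda^{-1}\ln\ell$.

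*Reduction to the deformed GOE.* Condition on $H_0$. Let $V=D^{-1/2}H_0D^{-1/2}$, and let $W$ consist of the first $n$ columns of $D^{-1/2}$. Then

$$W^T(V+X)^{-1}W=(\hat H^{-1})_{AA},\qquad (V-iy)^{-1}=D^{1/2}GD^{1/2}.$$

The estimates above give $\Psi(iy)=-i\sum_jD_ju_j=O(y/\Lambda)$ and

$$\operatorname{Re}\Psi'(iy)=\frac{\operatorname{Im}\Psi(iy)}y+2\operatorname{Tr}\left[\operatorname{Im}(V-iy)^{-1}\right]^2\ge2\sum_jD_j^2(\operatorname{Im}G_{jj})^2-\frac C\Lambda\ge c .$$

Lemma 1 below provides a zero $\omega=iy+O(y/\Lambda)$ of $\Psi$. It satisfies $|\Psi'(\omega)|\ge c/2$ and $W^T(V-\omega)^{-1}W=i+O(1/\Lambda)$.

By Theorem 4, $\gamma_*(H^{-1})_{AA}$ has law $p_i$ up to an error $C\ell^{-c}$ on bounded Lipschitz functions. Since $S$ is a Lipschitz function of this matrix, Eq. (17) follows. ∎

## III. DEFORMED GOE MODEL

In the application above, the dimension of $V$ can be arbitrarily large compared with $y$. We therefore need an estimate that does not involve the dimension.

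**Theorem 4.** *Suppose $\Psi(\omega)=0$, $y=\operatorname{Im}\omega>0$, and $|\Psi'(\omega)|\ge\kappa>0$. Put $Z=W^T(V-\omega)^{-1}W$ and $Y=\operatorname{Im}Z$. If $|f|\le1$ and $f$ is 1-Lipschitz, then*

$$\left|\left\langle f\big(Y^{-1/2}(K-\operatorname{Re}Z)Y^{-1/2}\big)\right\rangle-\langle f(\mathcal C)\rangle\right|\le C(n,\kappa)\,y^{-c(n)}. \tag{21}$$

Throughout this section we may assume that $y$ is large.

### A. Resolvent bounds on the real axis

**Lemma 1.** *Let $y=\operatorname{Im}\omega$, $|\Psi(\omega)|\le y$, and $|\Psi'(\omega)|\ge\kappa$, with $0<\kappa\le1$. If $|\zeta-\Psi(\omega)|\le\kappa^2y/128$, there is $z$ such that*

$$\Psi(z)=\zeta,\qquad |z-\omega|\le2|\zeta-\Psi(\omega)|/\kappa,\qquad |\Psi'(z)|\ge\kappa/2.$$

*For real $x$, replacing $\omega$ by $z$ changes $x^T(V-\omega)^{-1}x$ by at most $2|z-\omega|/y$ times its imaginary part.*

*Proof.* We have $\operatorname{Tr}|V-\omega|^{-2}=1-\operatorname{Im}\Psi(\omega)/y\le2$. On the disk $|z-\omega|\le y/2$, every real $v$ satisfies $|v-z|\ge|v-\omega|/2$. Hence $|\Psi''|\le32/y$ there. Rouché's theorem gives $z$, and the resolvent identity gives the last assertion. ∎

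**Lemma 2.** *Let $\lambda_j$ be the eigenvalues of $V+X$, and put $\mathcal N=\sum_jR^2/(\lambda_j^2+R^2)$. For $R,\vartheta\in(0,1]$ and $\Lambda\ge2$,*

$$\Pr\left(\min_j|\lambda_j|\le\vartheta R,\ \mathcal N\le\Lambda\right)\le C\Lambda^3\vartheta . \tag{22}$$

*Proof.* The unordered eigenvalues have density proportional to

$$\prod_{j<k}|\lambda_j-\lambda_k|\;e^{-\sum\lambda_j^2/4}\int_{O(N)}e^{\operatorname{Tr}(VO\lambda O^T)/2}\,dO .$$

The integral is log-convex in $\lambda$. Fix $\lambda_2,\dots,\lambda_N$ contributing at most $\Lambda$ to $\mathcal N$, and call the density $q(\lambda_1)$.

Put $\eta=R/\Lambda^2$ and consider the probability density

$$\nu(u)=\frac{R\eta(R+\eta)}{\pi(u^2+\eta^2)(u^2+R^2)}.$$

It is centred and has variance $R\eta\le1$. As it is a linear combination of two Cauchy densities,

$$\int\ln|u-l|\,\nu(u)\,du=\ln|l+i\eta|-\frac{\eta}{R-\eta}\ln\left|\frac{l+iR}{l+i\eta}\right|\ge\ln|l|-\frac{C\ln\Lambda}{\Lambda^2}\,\frac{R^2}{l^2+R^2}.$$

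For $|x|\le R$, sum this over $l=\lambda_k-x$. The total loss is bounded. Log-convexity and Jensen's inequality then give

$$q(x)\le C\int q(x+u)\nu(u)\,du\le\frac C\eta\int q(x')\frac{R^2}{x'^2+R^2}\,dx'.$$

Integrate over $|x|\le\vartheta R$ and the other eigenvalues, and sum over the distinguished index. The result is at most $C\vartheta\Lambda^2\langle\mathcal N;\mathcal N\le\Lambda+1\rangle$. ∎

**Lemma 3.** *Let $y=\operatorname{Im}\omega$, $|\Psi(\omega)|\le1$, and $|\Psi'(\omega)|\ge y^{-1/10}$. Fix $0<\varepsilon<1/2$ and a real vector $x$. Except with probability $C_\varepsilon y^{-\varepsilon}$,*

$$\left|x^T[(V+X)^{-1}-(V-\omega)^{-1}]x\right|\le Cy^{4\varepsilon}\operatorname{Im}x^T(V-\omega)^{-1}x. \tag{23}$$

*Proof.* We use the random characteristics of von Soosten and Warzel [17]. Put $R=y^{\varepsilon-1}$, and choose $z_0$ with $\Psi(z_0)=iR$ by Lemma 1. Let $X_s$ be symmetric matrix Brownian motion with $X_1=X$. Define

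$$G_s=(V+X_s-z_s)^{-1},\qquad m_s=\operatorname{Tr}G_s,\qquad dz_s=-m_s\,ds,$$

and stop if $\eta_s=\operatorname{Im}z_s$ reaches $R/2$. Itô's formula gives $dG=-G\,dX\,G+G^3ds$.

Since $d\eta=-\operatorname{Im}m\,ds$, the accumulated drift of $m$ is at most $1/\eta_s$. Its quadratic variation is at most $1/\eta_s^2$. Apply the exponential martingale inequality at dyadic values of $\eta$. Except with probability $Cy^{-\varepsilon}$, it gives $|m_s-m_0|\le y^{\varepsilon/2}/\eta_s$ throughout.

On this event $\operatorname{Im}m_s\asymp y$, and

$$|z_s-z_0+sm_0|\le Cy^{\varepsilon/2-1}\ln y=o(R).$$

So the process reaches $s=1$, with $z_1=iR+o(R)$ and $\mathcal N\le Cy^\varepsilon$. Moreover, $\int_0^1ds/\eta_s^2\le Cy^{-\varepsilon}$.

The process $k_s=x^TG_sx$ has drift at most $\operatorname{Im}k/\eta^2$ and variance rate at most $2(\operatorname{Im}k)^2/\eta^2$. Stop it when $|k_s-k_0|=\operatorname{Im}k_0/2$. By Doob's inequality, this happens with probability at most $Cy^{-\varepsilon}$.

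Finally, Lemma 2 gives $\min_j|\lambda_j|\ge y^{-4\varepsilon}R$, except with probability $Cy^{-\varepsilon}$. The spectral decomposition then yields

$$|x^T(V+X)^{-1}x-k_1|\le Cy^{4\varepsilon}\operatorname{Im}k_1.$$

The last assertion of Lemma 1 completes the proof. ∎

### B. Distribution of the reaction matrix

We now prove Theorem 4. We reveal $X$ gradually, along the current scattering states only. The parameter $Z$ then performs an approximate Brownian motion in the Siegel half-space $\operatorname{Im}Z>0$, whose exit law is Eq. (5). The adaptive revelation is in the spirit of stochastic localization [18]. Hyperbolic Brownian motion plays a related role for tridiagonal models in Ref. [19].

*The process.* Write $y_0$ for the initial value of $y$. Rescale $W$ so that initially $Y=1$, and absorb the initial $\operatorname{Re}Z$ into $f$. We evolve $V$, $\omega$, and a positive matrix $Q$ starting from the identity. Define

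$$G=(V-\omega Q)^{-1},\qquad\psi=GW,\qquad Z=W^TGW,\qquad Y=\operatorname{Im}Z=y\,\psi^\dagger Q\psi,$$

$$\phi=Q\psi(\psi^\dagger Q\psi)^{-1/2},\qquad U=\sqrt2\,(\operatorname{Re}\phi,\operatorname{Im}\phi),\qquad J=UU^T=2\operatorname{Re}\phi\phi^\dagger .$$

With a $2n\times N$ matrix $\mathcal B$ of independent Brownian motions, let

$$dV=U\,d\mathcal B\,Q^{1/2}+Q^{1/2}d\mathcal B^TU^T,\qquad dQ=-J\,dt,\qquad d\omega=-\operatorname{Tr}(JG)\,dt. \tag{24}$$

Since $0\le J\le2Q$, we have $e^{-2t}\le Q\le1$. The coefficients are smooth while $y>0$.

For real symmetric $E$, the quantity $\exp[i\operatorname{Tr}(EV)-\operatorname{Tr}(EQ)^2]$ is a bounded martingale. At any bounded stopping time, $V+Q^{1/2}XQ^{1/2}$ with a fresh GOE matrix $X$ therefore has the law of the original $V+X$.

For complex symmetric $E$, the contraction rule is

$$dV\,E\,dV=[J\operatorname{Tr}(QE)+Q\operatorname{Tr}(JE)+JEQ+QEJ]\,dt.$$

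With $\Delta=\operatorname{Tr}(QG)-\omega$, Itô's formula gives

$$dG=-G\,dV\,G+G(\Delta J+JGQ+QGJ)G\,dt . \tag{25}$$

We also follow

$$\alpha=1-\operatorname{Tr}(QG)^2,\qquad\rho_k=y^kW^T(GQ)^kGW,\qquad u_k=\operatorname{Tr}(Y^{-1}\rho_kY^{-1}\bar\rho_k),$$

for $k=1,2$. Initially $\Delta=0$ and $|\alpha|\ge\kappa$.

*The coefficients.* The construction is covariant under constant real congruences in both the sample space and the lead space. We may therefore evaluate its coefficients at any given instant with $Q=1$ and $Y=1$. Then

$$\begin{gathered}\psi=y^{-1/2}\phi,\qquad \phi^\dagger\phi=1,\qquad \operatorname{Tr}J=2n,\qquad \|G\|\le1/y,\qquad \operatorname{Tr}G^\dagger G=1+\operatorname{Im}\Delta/y,\\ \rho_1=\phi^T\phi,\qquad\rho_2=y\phi^TG\phi,\qquad J\phi=\phi+\bar\phi\rho_1,\qquad u_k\le n.\end{gathered}$$

In the time $d\tau=dt/y^2$, we have $-2n\le d\ln y/d\tau\le0$.

Put $\mu=|\Delta|/y+y^{-2}$. Write $d\mathcal M[v]$ for a martingale increment with quadratic variation at most $Cv\,dt$. While $|\Delta|\le1$, Eq. (25) gives

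$$\begin{aligned}
d\Delta&=[\Delta\operatorname{Tr}JG^2+O(y^{-3})]\,dt+d\mathcal M[y^{-4}],\\
d\alpha&=[2\alpha\operatorname{Tr}JG^2+O(\mu y^{-2})]\,dt+d\mathcal M[y^{-6}],\\
d\rho_1&=[-2\alpha\rho_1+O(\mu)]\,dt+d\mathcal M[y^{-2}],\\
d\rho_2&=[-2\alpha\rho_2+O(\|\rho_1\|+\mu)]\,dt+d\mathcal M[y^{-2}],\\
dZ&=[2y\Delta\rho_1+2\rho_2+O(\|\rho_1\|)]\,d\tau-y^{-1}\phi^TdV\phi .
\end{aligned} \tag{26}$$

The leading terms in the middle three lines arise as follows. Differentiating $Q$ gives, respectively,

$$2\operatorname{Tr}JG^2,\qquad-\phi^TJ\phi=-2\rho_1,\qquad-y\phi^T(JG+GJ)\phi=-2\rho_2+O(\|\rho_1\|).$$

Contracting adjacent factors $dG$ gives the same terms multiplied by $-\operatorname{Tr}G^2$, which produces the factor $\alpha$. Contracting the outer factors of $\rho_2$ gives $2y(\operatorname{Tr}G^3)\rho_1=O(\|\rho_1\|)$. The other terms are bounded directly using $\|G\|\le1/y$ and $\operatorname{Tr}J=2n$.

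*Control of the errors.* Fix a small $\theta=\theta(n)>0$. Stop at the first time $t_*$ at which

$$\tau=\theta\ln y_0,\qquad\text{or}\qquad|\Delta|=y_0^{-3/4},\qquad\text{or}\qquad|\alpha|=\tfrac12\kappa y_0^{-4n\theta}.$$

Then $t_*\le\theta y_0^2\ln y_0$, and $y\ge y_0^{1-2n\theta}$ up to that time.

The first two equations in (26) are linear, with integrating factors of modulus between $y_0^{-4n\theta}$ and $y_0^{4n\theta}$. By Doob's inequality, the maxima of their inhomogeneous parts have mean square at most $y_0^{-2+C\theta}$. So the process stops at $\tau=\theta\ln y_0$, except with probability $Cy_0^{-1/4}$.

Since $|1-\alpha|\le1+|\Delta|/y$, before $t_*$ we have

$$\operatorname{Re}\alpha\ge\tfrac12|\alpha|^2-C|\Delta|/y\ge\lambda:=y_0^{-C\theta}.$$

By Eq. (26), the drift of $u_1$ is at most $-4\lambda u_1+C\mu$. That of $u_2$ is at most $-2\lambda u_2+Cu_1/\lambda+C\mu$. Integrating these inequalities in turn, with $\mu\le y_0^{-7/4+C\theta}$, gives

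$$\Big\langle\int_0^{t_*}(u_1+u_2)\,d\tau\Big\rangle\le y_0^{-7/4+C\theta}.$$

For small $\theta$, the Cauchy–Schwarz inequality now yields

$$\Big\langle\int_0^{t_*}\mathcal E\,d\tau\Big\rangle\le Cy_0^{-1/2},\qquad\mathcal E=(1+y|\Delta|)\sqrt{u_1+u_2}. \tag{27}$$

*The exit law.* At $Y=1$, the last line of Eq. (26) gives

$$\begin{aligned}dZ_{ac}\,d\bar Z_{a'c'}&=[2(\delta_{aa'}\delta_{cc'}+\delta_{ac'}\delta_{ca'})+O(\mathcal E)]\,d\tau,\\ dZ_{ac}\,dZ_{a'c'}&=O(\mathcal E)\,d\tau,\end{aligned}$$

and a drift $O(\mathcal E)\,d\tau$. Up to these errors, $\operatorname{Re}Z$ and $Y$ receive independent GOE increments.

The density $p_Z(K)$ is harmonic for this limiting diffusion. To check it, put $s=(n+1)/2$. The drift of $\ln p_Z$ comes only from $\ln\det Y$ and equals $-s^2n$. Its martingale part is

$$s\operatorname{Re}\operatorname{Tr}\left([-i-2(Z-K)^{-1}]\,dZ\right).$$

The matrix in square brackets is unitary at $Y=1$, so the variance rate is $2s^2n$. The two contributions to the drift of $p_Z$ cancel.

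At $Y=1$ we have $\|(Z-K)^{-1}\|\le1$. The first two derivatives of $p_Z$ in $Z$ are therefore bounded by $Cp_Z$. For $\tilde f(Z)=\int f(K)p_Z(K)\,dK$, Eq. (27) gives

$$|\langle\tilde f(Z_{t_*})\rangle-\tilde f(Z_0)|\le Cy_0^{-1/2}. \tag{28}$$

Likewise, each $\ln Y_{aa}$ has drift $[-1+O(\mathcal E)]\,d\tau$ and quadratic variation at most $C\,d\tau$. Equation (27) and the exponential martingale inequality give $\|Y_{t_*}\|\le ny_0^{-\theta/2}$, except with probability $Cy_0^{-c}$. On this event,

$$|\tilde f(Z_{t_*})-f(\operatorname{Re}Z_{t_*})|\le Cy_0^{-\theta/4},$$

because $\langle\|\mathcal C\|^{1/2}\rangle<\infty$.

It remains to add the unrevealed part of $X$. After the congruence that sets $Q=1$, the final state satisfies the hypotheses of Lemma 3, with $\Psi(\omega)=-\Delta$ and $\Psi'(\omega)=\alpha$. Apply the lemma with $\varepsilon=\theta/16$ to the columns of $W$ and their pairwise sums. This gives $\|K-Z_{t_*}\|\le Cy_0^{-\theta/4}$, except with probability $Cy_0^{-c}$.

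Hence $\langle f(K)\rangle=\langle\tilde f(Z_{t_*})\rangle+O(y_0^{-c})$, and Eq. (28) proves Theorem 4. ∎

## IV. CONCLUSIONS

We have derived both limits of the transport crossover in the critical PBRM model, uniformly in the sample length. At small $b$, direct hopping and single resonances give the exact coefficients in Eq. (12), and hence the parameter $\delta$. At large $b$, the whole scattering matrix converges to the COE at the explicit coupling $\gamma_*$. At every $b$, the conductance distribution is comparable to that of the COE, which establishes the tail exponent $M^2/2$ for any number of leads.

We do not claim that Eq. (1) is exact at intermediate $b$, and the exponent in Eq. (17) is not optimized. Our bounds are uniform in $L$, but do not prove that the law of $S$ converges as $L\to\infty$ at fixed $b$. The comparison with the three-dimensional Anderson model in Ref. [2] is not addressed here.

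## References

[1] A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada, and T. H. Seligman, Phys. Rev. E **54**, 3221 (1996).

[2] J. A. Méndez-Bermúdez, V. A. Gopar, and I. Varga, arXiv:1001.2568.

[3] A. M. Martínez-Argüello, M. Carrera-Núñez, and J. A. Méndez-Bermúdez, arXiv:2212.11996.

[4] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[5] Y. V. Fyodorov, B. A. Khoruzhenko, and A. Nock, arXiv:1304.4368.

[6] Y. V. Fyodorov and A. Nock, arXiv:1410.5645.

[7] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[8] B. Landon, P. Sosoe, and H.-T. Yau, Adv. Math. **346**, 1137 (2019).

[9] J. Fan, F. Yang, and J. Yin, arXiv:2604.12248.

[10] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, 1963).

[11] P. A. Mello and N. Kumar, *Quantum Transport in Mesoscopic Systems* (Oxford, 2004).

[12] M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

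[13] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990); O. Yevtushenko and V. E. Kravtsov, J. Phys. A **36**, 8265 (2003).

[14] G. M. Graf and A. Vaghi, Lett. Math. Phys. **79**, 17 (2007).

[15] R. Sinkhorn, Ann. Math. Stat. **35**, 876 (1964).

[16] M. Aizenman, R. Peled, J. Schenker, M. Shamis, and S. Sodin, arXiv:1509.01799.

[17] P. von Soosten and S. Warzel, arXiv:1906.10677.

[18] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).

[19] B. Valkó and B. Virág, Invent. Math. **177**, 463 (2009).
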